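\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{{\bf P}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\cc}{{\bf C}}
\newcommand{\oo}{{\cal O}}
\newcommand{\dd}{{\cal D}}
\newcommand{\ee}{{\cal E}}
\newcommand{\ff}{{\cal F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mult}{{\rm mult}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\setcounter{section}{-1}
\title{The optimal constant in Nakamaye's fibration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines how small the Seshadri constants of a surface can be, at a very general point, without forcing the surface to map onto a curve. We work over $\cc$, and we call a surface {\em fibred} if it admits a surjective morphism to a curve.

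\begin{definition}
Let $X$ be a smooth projective surface and $\eta\in X$ a very general point. For an ample $\qq$--divisor $A$ put
$$
\epsilon(A)=\inf_{C\ni\eta}\frac{A\cdot C}{\mult_\eta C},\qquad
m(A)=\sup_{D\equiv A}\mult_\eta D,
$$
where $C$ is an integral curve and $D$ an effective $\qq$--divisor. A curve attaining the infimum is called Seshadri exceptional. Finally put
$$
m(X)=\sup_{A}\frac{m(A)}{\epsilon(A)}.
$$
\end{definition}

\noindent
Intersecting a nef class with an effective one on the blow--up of $\eta$ gives $\epsilon(A)m(A)\le A^2$, that is,
\begin{equation}\label{basic}
\frac{m(A)}{\epsilon(A)}\le\frac{A^2}{\epsilon(A)^2}.
\end{equation}

Nakamaye \cite[Theorem 2]{N} proved that $X$ is fibred if and only if $m(X)>2$. The later refinements are stated in terms of the right side of (\ref{basic}). Hwang and Keum \cite{HK} obtained a fibration by Seshadri exceptional curves whenever $\epsilon(A)^2<\frac34A^2$. The cubic surface shows that this is sharp \cite{ST}, and Syzdek and Szemberg \cite{SS} studied the exceptions up to $\frac79$. For irrational surfaces Knutsen, Syzdek and Szemberg \cite[Theorem B]{KSS} reached $\frac78$. By (\ref{basic}) their result lowers Nakamaye's constant from $2$ to $\frac87$, which is the best value we know of in the literature. We find the optimal constant, together with all surfaces which attain it.

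\begin{theorem}\label{main}
A smooth projective surface $X$ is fibred if and only if $m(X)>\frac98$. More precisely, suppose that $X$ is not fibred. If $X$ is birational to an abelian surface carrying a divisor of self--intersection $8$, then $m(X)=\frac98$. In all other cases $m(X)\le\frac{12}{11}$.
\end{theorem}

\noindent
A simple abelian surface with a polarization of type $(1,1)$ or $(1,4)$ is not fibred and carries such a divisor, so $\frac98$ cannot be lowered. For surfaces which are not ruled we also obtain the optimal statement for a single polarization.

\begin{theorem}\label{pol}
Let $A$ be an ample $\qq$--divisor on a smooth projective surface $X$ of Kodaira dimension $\kappa(X)\ge0$. If
$$
\epsilon(A)<\sqrt{\tfrac89\,A^2},
$$
then $X$ has a fibration whose general fibre is Seshadri exceptional for $A$. The same conclusion holds if $\epsilon(A)^2<\frac{11}{12}A^2$, unless $\kappa(X)=0$ and $A$ has a Seshadri exceptional curve $C$ of geometric genus two with $(C^2,\mult_\eta C)$ equal to $(8,3)$ or $(32,6)$.
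\end{theorem}

\noindent
The factor $\frac89$ is attained by a very general principally polarized abelian surface, where $\epsilon(\Theta)=\frac43$ by Steffens \cite{St}. The hypothesis $\kappa(X)\ge0$ cannot be relaxed to irrationality: Example \ref{ruled} shows that the factor $\frac78$ of \cite{KSS} is sharp on an elliptic ruled surface.

Both theorems rest on a statement about curves with a moving singular point. Ein and Lazarsfeld \cite{EL} showed that such a curve satisfies $C^2\ge m(m-1)$, where $m$ is the multiplicity. By \cite{KSS} and Bastianelli \cite{Bas} one can add to the right side the gonality of the normalization, which is at least two when $\kappa(X)\ge0$. We show that equality is then very rare.

\begin{theorem}\label{curves}
Suppose $\kappa(X)\ge0$. Let $\{C_x\}_{x\in U}$ be an algebraic family of integral curves, parametrized by a dense open set $U\subset X$, with
$$
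\mult_xC_x=m\ge3,\qquad C_x^2\le m(m-1)+2.
$$
Then equality holds, $\kappa(X)=0$, and the general $C_x$ has geometric genus two. Either $m=3$, or $m=6$ and $X$ is birational to a Jacobian. If $X$ is not fibred, it is birational to an abelian surface carrying a divisor of self--intersection $8$.
\end{theorem}

The proof starts from the Kodaira--Spencer argument of \cite{EL,KSS}. The main difficulty is to exclude $m\ge4$ on K3 and Enriques surfaces. We do this by showing that the Kodaira--Spencer determinant cannot vanish in codimension one. Positivity of the Hodge bundle then makes the family isotrivial, and a degree count rules this out.

Some ingredients come from related work. Families of curves with hyperelliptic normalization were studied by means of Mumford's theorem on zero--cycles in \cite{FKP,Kn}, where double covers of rational surfaces also appear, as they do in our Lemma \ref{fol}. On abelian surfaces the use of symmetric divisors goes back to Bauer and Szemberg (see \cite{B}). Genus two curves with triple and sextuple points on these surfaces are described by Knutsen and Lelli-Chiesa \cite{KL}.

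\section{Main Results}

We first deduce Theorems \ref{main} and \ref{pol} from Theorem \ref{curves}.

\head{Proof of Theorems \ref{main} and \ref{pol}}
Suppose $\kappa(X)\ge0$ and $\epsilon(A)^2<\frac{11}{12}A^2$. Since $\epsilon(A)^2<A^2$, there is a Seshadri exceptional curve $C$ \cite{CP}. Put $m=\mult_\eta C$. The Hodge index theorem gives
\begin{equation}\label{hodge}
\frac{C^2}{m^2}\le\frac{\epsilon(A)^2}{A^2}<\frac{11}{12}.
\end{equation}
As $\eta$ is very general, the pair $(C,\eta)$ moves in a family of integral curves with an $m$--fold point, and this point sweeps out a dense subset of $X$. If $m=1$ then $C^2=0$, and $C$ is the general fibre of a fibration (see the end of the proof of \cite[Theorem 2]{N}).

Let $m\ge2$. Since $C^2<m^2$, two distinct members of the family cannot have an $m$--fold point in common. So the family is parametrized by an open subset of $X$. By \cite[Theorem A]{KSS} we have $C^2\ge m(m-1)+2$, whence $m\ge3$. On the other hand
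$$
12\big(m(m-1)+3\big)-11m^2=(m-6)^2\ge0,
$$
so (\ref{hodge}) forces $C^2\le m(m-1)+2$. Thus Theorem \ref{curves} applies, and $(C^2,m)$ is $(8,3)$ or $(32,6)$. In both cases (\ref{hodge}) gives $\epsilon(A)^2\ge\frac89A^2$. This proves Theorem \ref{pol}.

If $X$ is fibred, with general fibre $F$, then $m(A+nF)\ge n$ and $\epsilon(A+nF)\le A\cdot F$. Hence $m(X)=\infty$. Suppose $X$ is not fibred. Then either $X=\pp^2$ and $m(X)=1$, or $\kappa(X)\ge0$. In the second case (\ref{basic}) and the argument above give $m(X)\le\frac98$. By the last assertion of Theorem \ref{curves} they give $m(X)\le\frac{12}{11}$, unless there is a birational morphism $\rho:X\ra X_0$ to an abelian surface with a divisor $L$ satisfying $L^2=8$.

In that case we may take $L$ ample and symmetric. The even sections of $2L$ form a space of dimension $10$, and vanishing to order $6$ at the origin imposes $1+3+5$ conditions on them. Translating, we find $m(L)\ge3$. For $H$ ample on $X$ and $A=\rho^*L+tH$ we get
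$$
\frac{m(A)}{\epsilon(A)}\ge\frac{m(A)^2}{A^2}\ge\frac{9}{A^2},
$$
and the right side tends to $\frac98$ as $t\ra0$. This proves Theorem \ref{main}.

\head{Proof of Theorem \ref{curves}}
We shrink $U$ whenever convenient. Let $C=C_x$ be a general member, $f:\Gamma\ra X$ its normalization, and $g$ the genus of $\Gamma$. Since $X$ is not uniruled, $g>0$.

\step{Step 1: reduction to genus two.}
Let $N_f$ be the cokernel of $T_\Gamma\ra f^*T_X$, and let $N$ be $N_f$ modulo torsion. An integral curve has finitely many singular points, so $x\mapsto C_x$ is generically finite. Hence the Kodaira--Spencer map $T_xX\ra H^0(N)$ is injective. As in \cite{KSS},
$$
2\le\deg N\le\deg N_f=C^2-2(p_a(C)-g)\le C^2-m(m-1)\le2 .
$$
Equality holds throughout. Thus $f$ is an immersion, $x$ is the only singular point of $C$, and the $m$ branches at $x$ are pairwise transverse. We call the points $p_1,\dots,p_m\in\Gamma$ over $x$ the {\em marked points}. The line bundle $N$ has degree two and is generated by $T_xX$. Moreover
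$$
2g-2=K_X\cdot C+2\ge2 .
$$

Let $\pi:\dd\ra U$ be the family of normalizations, and write again $f:\dd\ra X$ for the natural map. It is a submersion, and the foliation $\ff=\ker df$ is transverse to the fibres of $\pi$. The map
$$
\phi:\Gamma\ra\pp(T_xX),\qquad \phi(q)=d\pi(\ff_q),
$$
is the double cover defined by $N$. Let $\iota$ be the corresponding involution of $\dd$. Differentiating $f(p_i(x))=x$ shows that $\phi(p_i)$ is the tangent line of the $i$th branch. In particular the $\phi(p_i)$ are distinct.

\begin{lemma}\label{fol}
The involution $\iota$ does not preserve $\ff$.
\end{lemma}

\noindent{\it Proof.}
Suppose it does. The rational first integrals of $\ff$ form the algebraic closure of $f^*\cc(X)$ in $\cc(\dd)$, and $\iota$ acts on this field. Choose a smooth projective model $Y$ of it on which $\iota$ is biregular and for which $Y\ra X$ is a morphism. Let $h:\dd\dashrightarrow Y$ be the natural map.

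The map from $\dd$ to the normalization of $X$ in $\cc(Y)$ is a morphism with one--dimensional fibres. So the image of a general $\Gamma$ avoids any given finite subset of this normalization. It follows that $h$ is a submersion near $\Gamma$, that $Y\ra X$ is \'etale along $h(\Gamma)$, and that $h(\Gamma)$ avoids the isolated fixed points of $\iota$. Since $h|_\Gamma$ is birational onto its image, $\iota$ acts non--trivially on $Y$.

We claim that $h|_\Gamma$ is injective. Suppose $h(p)=h(p')$ with $p\ne p'$. Then also $h(\iota p)=h(\iota p')$, so both $p$ and $\iota p$ are marked. As the $\phi(p_i)$ are distinct, $\iota p=p$. Thus $h(p)$ is a fixed point of $\iota$ lying over the general point $x$, which is impossible.

Hence $h(\Gamma)$ is a smooth invariant curve of self--intersection $\deg N=2$. Its image $\ell_x$ in the resolution of $Y/\iota$ is a smooth rational curve with $\ell_x^2=1$. That surface is therefore rational, and the curves $\ell_x$ lie in one complete linear system, of dimension two. Since $\ell_x$ determines $C_x$, and hence $x$, the surface $X$ is rational. This is a contradiction. \hfill$\Box$

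\medskip
Along $\Gamma$, both $\ff$ and $\iota_*\ff$ are liftings of $\phi^*\oo(-1)\cong N^{-1}$ to $T_\dd$. They differ by a section of $N\otimes T_\Gamma$, which is non--zero by Lemma \ref{fol}. This bundle has degree $4-2g$. Therefore $g=2$ and $K_X\cdot C=0$.

It follows that $C$ misses the curves contracted by the map to the minimal model. By the Hodge index theorem that model has numerically trivial canonical class. We replace $X$ by it. The bundle $N=K_\Gamma\otimes f^*K_X^{-1}$ has two sections, so $f^*K_X$ is trivial. Thus $f$ lifts to the canonical \'etale cover $X'\ra X$, which is an abelian or a K3 surface.

\step{Step 2: abelian and bielliptic surfaces.}
Let $X$ be abelian, with origin $x$. The curve $-C$ has the same class as $C$ and the same multiplicity at $x$. Since $C^2<m^2$, we get $-C=C$. The induced involution of $\Gamma$ acts as $-1$ on differentials, so it is $\iota$. It preserves each tangent line at $x$, so the $p_i$ are Weierstrass points and $m\le6$.

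The isogeny $J(\Gamma)\ra X$ has degree $C^2/2$, which equals $4,7,11,16$ for $m=3,4,5,6$. Its kernel contains the points $p_i-p_j$, and hence a subgroup of order four. So either $m=3$ and $C^2=8$, or $m=6$. In the latter case the kernel is $J(\Gamma)[2]$, so $X\cong J(\Gamma)$, and $(2\Theta)^2=8$.

Let $X=X'/G$ be bielliptic. Here $G$ is cyclic of order $2$, $3$, $4$ or $6$, and acts on $H^0(\Omega^1_{X'})$ as $1\oplus\chi$ with $\chi$ faithful. Since $h^0(N)=2$, the lifts $\Gamma'\subset X'$ of the curves $C_x$ are translates $\Gamma'_0+a$ of one ample curve, with $a$ general. For $\tau\ne1$ in $G$, the curves $\Gamma'$ and $\tau\Gamma'$ meet, transversally and only over $x$. In particular $\Gamma'$ contains at least two points over $x$.

A singular point $s+a$ of $\Gamma'$ would lie over $x$. Then for some $\tau\neq1$ we would have $\tau(s+a)-a\in\Gamma'_0$ for all $a$. This is absurd, as these points trace out an elliptic curve. Hence $\Gamma'$ is smooth, $\Gamma'^2=2$, and the marked points correspond to a subset $I\subset G$ with $m$ elements.

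Suppose $m\ge4$, so that $|G|$ is $4$ or $6$. Only $1,\chi,\bar\chi$ occur in $H^2(X',\cc)$, so the character $\xi$ of order two does not. Therefore
$$
0=\sum_{\tau\in G}\xi(\tau)\,\Gamma'\cdot\tau\Gamma'=2-m+\Big(\sum_{\tau\in I}\xi(\tau)\Big)^2 .
$$
For $m=4,5$ the number $m-2$ is not a square. For $m=6$ we have $I=G$ and the last sum vanishes. Thus $m=3$.

\step{Step 3: the Kodaira--Spencer determinant.}
In Steps 3 and 4 we suppose that $X$ is a K3 or Enriques surface and that $m\ge4$, and we derive a contradiction.

The curves $C_x$ lie in one linear system $|C|$. Choose a finite extension of $\cc(X)$ over which the marked points, a lifting $f':\dd\ra X'$, and the $3$--torsion points of $J(\Gamma)$ are all defined. Let $S$ be the normalization, in this field, of the closure of $\{C_x\}$ in $|C|$. Thus $S\ra|C|$ is {\em finite}, and the singular point gives a generically finite rational map $x:S\dashrightarrow X$. We pull $\dd$ back to $S$. Outside a finite subset of $S$ it extends to a family of stable curves, whose Hodge bundle we denote by $\ee$.

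Let $\omega$ be a non--zero holomorphic $2$--form on $X'$. Locally, and up to sign, we view it also as a form on $X$. Put $\Omega=f'^*\omega$ and $\sigma=p_1^*\Omega$, so that
$$
p_i^*\Omega=\pm\sigma=\pm x^*\omega .
$$
We claim that
\begin{equation}\label{trace}
\Omega+\iota^*\Omega=-k\,\pi^*\sigma,\qquad\mbox{where $k$ is a non--zero multiple of $m-1$.}
\end{equation}
Let $x_+=f'(p_1)$. In the Enriques case let $x_-$ be the other point over $x$. Let $m_\pm$ be the multiplicity of $C'=f'(\Gamma)$ at $x_\pm$, with $m_-=0$ in the K3 case. By adjunction, for every $q\in\Gamma$ the zero--cycle
$$
f'(q)+f'(\iota q)+m_+(m_+-1)\,x_++m_-(m_--1)\,x_-
$$
represents the fixed class $c_1(\oo(C'))^2$ in $CH_0(X')$. By Mumford's theorem \cite{M}, the $2$--form induced by $\omega$ on a family of rationally equivalent zero--cycles vanishes. This gives the formula in (\ref{trace}), with
$$
k=m_+(m_+-1)-m_-(m_--1)=(m-1)(m_+-m_-).
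$$
If $k$ were zero, $\iota$ would preserve $\ker\Omega=\ff$, contrary to Lemma \ref{fol}.

For a tangent vector $v$ to $S$, let $\alpha_v$ be the $1$--form on the fibre obtained by contracting $\Omega$ with a lift of $v$. Then $v\mapsto\alpha_v$ is the Kodaira--Spencer map $T_S\ra\ee$, which is generically an isomorphism. In local coordinates $(z,t)$ on $S$ write $\alpha_z,\alpha_t$ for the images of $\partial_z,\partial_t$. Then
$$
\delta=\frac{\alpha_z\wedge\alpha_t}{\sigma(\partial_z,\partial_t)}
$$
is a well defined non--zero rational section of $\det\ee$.

\begin{proposition}\label{key}
The section $\delta$ does not vanish along any curve in $S$.
\end{proposition}

\noindent{\it Proof.}
Suppose it vanishes along $Z=\{t=0\}$. We work near a general point $z=t=0$ of $Z$, so that all the data below are equisingular along $Z$. We allow finite base changes, which do not affect the vanishing of $\delta$. The proof has five parts.

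\step{(a) The limit curve.}
Choose a smooth blow--up $\hat X\ra X$ on which $x(Z)$ is a curve $\Delta$, taking $\hat X=X$ if possible. Let $x_0=x(0,0)\in\hat X$. Choose coordinates $(y_1,y_2)$ at $x_0$ with $\Delta=\{y_1=0\}$. Up to units,
$$
\omega=y_1^{a-1}dy_1\wedge dy_2,\qquad y_1\circ x=t^{\nu},\qquad
\sigma=t^{b-1}dt\wedge dz,\qquad b=a\nu .
$$
Here $a\ge2$ unless $\hat X=X$.

By stable reduction for maps \cite{FP}, after a base change $f$ extends to a morphism $f:\hat\dd\ra\hat X$ from a family of nodal curves, with the sections $p_i$ in the smooth locus. Let $\Gamma_0$ be the central fibre. Call a component of $\Gamma_0$ {\em moving} if its image sweeps out a dense subset of $\hat X$ as we move along $Z$. Call it {\em fixed} if it maps onto a curve independent of $z$. The remaining components are contracted. Since $S\ra|C|$ is finite, there is a moving component.

The forms $\alpha_z,\alpha_t$ are regular on the smooth locus of $\hat\dd\ra S$, whose complement has codimension two. So they are regular sections of $\ee$. On the normalization of a moving component, $\alpha_z$ is a non--zero holomorphic form, since it is obtained from $\omega$ and the deformation of that component along $Z$. Thus moving components have positive geometric genus, and $\alpha_z$ is part of a frame of $\ee$.

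Define $r$ by ${\rm ord}_Z(\alpha_z\wedge\alpha_t)=r-1$. Then $\alpha_t\equiv u\alpha_z$ modulo $t^{r-1}$ for a regular function $u$. Add multiples of $t,t^2,\dots$ successively to $z$ so that the new coordinate is annihilated by $\partial_t-u\partial_z$ modulo $t^{r-1}$. In the new coordinates
\begin{equation}\label{slow}
\alpha_t=t^{r-1}\beta\quad\mbox{with $\beta$ a regular section of $\ee$,}\qquad r>b .
\end{equation}
The inequality expresses the vanishing of $\delta$. A further base change multiplies $r$ and $b$ by the same number. So we may also assume that the function
$$
\psi=\frac{\alpha_z}{t\alpha_t}=\frac{\alpha_z}{t^r\beta}
$$
is a morphism $\hat\dd\ra\pp^1$. For $t\ne0$ it is the hyperelliptic double cover. It is identically $\infty$ on the moving components.

\step{(b) Fixed components.}
Each connected component of $\{\psi\ne\infty\}\subset\Gamma_0$ maps properly onto $\cc$, because $\Gamma_0$ is connected. So there are at most two. Suppose that $\Sigma$ is a fixed component. Choose coordinates $(w_1,w_2)$ at a general point of its image, such that the image is $\{w_1=0\}$. Then $z,t,w_2\circ f$ are local coordinates on $\hat\dd$, and $w_1\circ f=t^\gamma u$ with $\gamma\geq1$ and $u$ a unit. Hence
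$$
\psi=\frac{\partial_zu}{\gamma u+t\,\partial_tu}
$$
is finite there. Let $T$ be the connected component of $\{\psi\ne\infty\}$ which meets $\Sigma$. We claim that
\begin{equation}\label{small}
q^*\Omega=O(t^{r-1})
\end{equation}
for every local section $q$ of $\hat\dd\ra S$ through a smooth point of $T$.

The section $q_0$ given by $w_2={\rm const}$ has $q_0^*\Omega=0$. Join $q_0$ to $q$ by a path in $T$. Deform the path to the nearby fibres, with $t$ in a sector, and let $I_z,I_t$ be the integrals of $\alpha_z,\alpha_t$ along it. The function $\psi$ is bounded on these paths, and a bounded section of the dualizing sheaf has integral $O(|\log t|)$ across a smoothed node. So (\ref{slow}) gives
$$
I_z=O(|t^r\log t|),\qquad I_t=O(|t^{r-1}\log t|).
$$
Since $\Omega$ is closed, Stokes' theorem gives
$$
q^*\Omega-q_0^*\Omega=\pm d(I_z\,dz+I_t\,dt).
$$
By Cauchy's estimates the right side is $O(|t^{r-1}\log t|)$. As $q^*\Omega$ is holomorphic, (\ref{small}) follows.

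Since $r>b$, no marked point lies in $T$. Next, a general level set of $\psi$ consists of two sections $q$ and $\iota q$. By (\ref{trace}) they cannot both satisfy (\ref{small}). Hence $\psi$ has degree one on $T$, and the other component of $\{\psi\ne\infty\}$ meets no fixed component. Thus $T$ meets exactly one component $\Sigma_0$ on which $\psi$ is non--constant. Let $e$ be the pole of $\psi$ on $\Sigma_0$. We have shown: {\em if there are fixed components, they all lie in the connected curve $\overline T=T\cup\{e\}$, which has no moving component and meets the rest of $\Gamma_0$ only at $e$.} If there are no fixed components, put $T=\emptyset$.

\step{(c) Counting marked points.}
Collapse to a point each connected component of the union of the non--moving components of $\Gamma_0$. Call the fibres of this collapsing map {\em sites}; all but finitely many of them are single points. A non--empty $T$ lies in one site. For every site $P$, the set $P\setminus T$ is connected, and $f$ maps it to a point, the {\em centre} of $P$.

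The {\em branches} of $P$ are the branches of moving components at points of $P$. Define the {\em weight} of $P$ by
$$
d(P)=\sum_{\mbox{\scriptsize branches of }P}(1+{\rm ord}\,\alpha_z).
$$
Since $\Gamma_0$ has arithmetic genus two, there are two possibilities.
\begin{itemize}
\item There is one moving component, it has genus two, and every site has one branch. Apart from two sites of weight $2$ or one of weight $3$, all weights are $1$.
\item There are one or two moving components, of geometric genus one. At most one site has two branches, and it has weight $2$. All other sites have one branch and weight $1$.
\end{itemize}
Let $n(P)$ be the number of marked points in $P$. We claim that
\begin{equation}\label{count}
n(P)\le d(P)/a .
\end{equation}

We may assume $n(P)>0$. Then $P$ has centre $x_0$, and its centre remains $x(z,0)$ as $z$ varies. On a branch of $P$ with local parameter $s$ we can therefore write $y_1=s^{l}\cdot{\rm unit}$ and $y_2=y_2(x(z,0))+O(s)$. Pulling back $\omega$ shows that $1+{\rm ord}\,\alpha_z=al$. Hence $d(P)/a=\sum l$, summed over the branches.

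Add to $P\setminus T$ a small closed disc on each branch. If $P$ meets $T$, add also a small disc about $e$ in $\Sigma_0$. The resulting set deforms to a compact bordered surface $R_t$ in the fibre over $(0,t)$. The holomorphic function
$$
y_1\circ f-y_1(x(0,t))
$$
on $R_t$ vanishes at the $n(P)$ marked points. For small $t$, its winding number on the boundary circle of a branch is $l$. So it suffices to show that its winding number on the circle in $\Sigma_0$ is zero.

The component $\Sigma_0$ is not moving, and its image contains $x(z,0)$ for every $z$. So it maps into $\Delta$, and along the circle $y_1\circ f=t^\gamma\cdot{\rm unit}$ with $\gamma\ge1$. Take a section $q$ through a point of the circle such that $y_2\circ f\circ q$ is non--constant on $Z$. Then $q^*\Omega$ vanishes to order exactly $a\gamma-1$ along $Z$. By (\ref{small}), $a\gamma\ge r>b=a\nu$. Thus the constant $y_1(x(0,t))$ dominates $y_1\circ f$ on this circle, and the winding number is zero. This proves (\ref{count}).

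If $a\ge2$, then (\ref{count}) and the list of weights give $m\le2$. Hence $a=1$ and $\hat X=X$. The sites centred at $x_0$ have total weight at least $m\ge4$. In particular {\em at least two sites are centred at $x_0$.}

\step{(d) Two sites with centre $x_0$.}
Let $M=\sum n_iM_i$ be the image cycle of the moving components, with the $M_i$ distinct and integral. We claim that
\begin{equation}\label{share}
\mbox{any two sites centred at $x_0$ have branches over a common branch of $M$.}
\end{equation}
Suppose that $P,P'$ violate this, and restrict the family to $z=0$. By Stein factorization, the connected component of $f^{-1}(x_0)\cap\Gamma_0$ containing $P\setminus T$ has a neighbourhood which $(f,t)$ maps properly and bimeromorphically onto a hypersurface germ $V=\{G(y_1,y_2,t)=0\}$. In the same way $P'$ gives a germ $\{G'=0\}$, from a disjoint neighbourhood. At most one of $P,P'$ contains fixed components. So by our assumption $G|_{t=0}$ and $G'|_{t=0}$ are coprime.

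The form $dt\wedge\beta$ is a regular section of the dualizing sheaf of the total space, so its trace is a section of the dualizing sheaf of $V$. That sheaf is generated by the residue $\theta$ of $dt\wedge\omega/G$. On $V$ we have
$$
t^{r-1}dt\wedge\beta=\pm\omega|_V=\pm(\partial_tG)\,\theta .
$$
Hence $\partial_tG=hG+t^{r-1}h_1$ with $h,h_1$ holomorphic. Multiplying $G$ by the unit $\exp(-\int h\,dt)$, we can assume that $G\equiv G|_{t=0}$ modulo $t^r$. The same holds for $G'$.

Now $\cc\{y_1,y_2,t\}/(G,G')$ is a free $\cc\{t\}$--module of some finite rank $n\ge1$, and the trace of $y_j$ on it is constant modulo $t^r$. For $t\ne0$, a common zero of $G$ and $G'$ has two preimages in the smooth fibre, so it is the singular point $x(0,t)$. The trace of $y_j$ is therefore $n\,y_j(x(0,t))$. Thus $\partial_tx(0,t)=O(t^{r-1})$, and $\sigma=\pm x^*\omega$ is $O(t^{r-1})$ along $z=0$. This contradicts $r>b$, and proves (\ref{share}).

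\step{(e) Conclusion.}
By (c) and (\ref{share}), some component $M_1$ through $x_0$ has $n_1\ge2$. So no moving component of genus two maps birationally onto its image. As $X$ is not uniruled, every $M_i$ has geometric genus one.

The normal sheaf of the normalization of $M_i$ then has degree zero, and motion along $Z$ gives a section of it which is not torsion. So the branches of $M_i$ are smooth and this section has no zero. It follows that on a moving component $1+{\rm ord}\,\alpha_z$ is the ramification index over the normalization of $M_i$. Summing over the sites centred at $x_0$, we find
\begin{equation}\label{multM}
\mult_{x_0}M=\sum d(P)\ge m .
\end{equation}

We show that each $M_i$ has at most one branch at $x_0$. Call a branch of $M$ at $x_0$ {\em free} if some site has all its branches over it. By (\ref{share}) at most one branch is free. A branch which is not free has a single preimage, and this belongs to the unique site with two branches. When such a site exists, the moving components have genus one and are unramified over the normalizations of their images. So a non--free branch can lie on $M_i$ only if $n_i=1$.

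Thus all branches of $M_1$ at $x_0$ are free, and there is exactly one. If there is a second component $M_2$, none of its branches at $x_0$ is free. The site with two branches then joins the two moving components, so it has only one branch over $M_2$. Hence $M_2$ has at most one branch at $x_0$.

Now (\ref{multM}) gives $\sum n_i\ge m$. A deformation of $M_i$ passes through the general point $x$, and it differs from $C_x$ because its genus is one. So $C\cdot M_i\ge m$. Since $C$ is nef and $C-M$ is equivalent to an effective divisor,
$$
C^2\ge\sum n_i\,C\cdot M_i\ge m^2 .
$$
This contradiction proves Proposition \ref{key}. \hfill$\Box$

\step{Step 4: the isotrivial case.}
By Proposition \ref{key}, $\det\ee$ has degree at most zero on a general hyperplane section of $S$. The Hodge bundle of a non--isotrivial, generically smooth family of stable curves over a complete curve has positive degree \cite{A}. So our family is isotrivial.

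Enlarge the field in Step 3 so that $\dd$ is birational to $S\times\Gamma$ over $S$. Proposition \ref{key} holds for the new $S$ as well. Let $\tilde S$ be a resolution of $S$, and let $\theta_1,\theta_2$ be a basis of $H^0(K_\Gamma)$. By the K\"unneth formula and (\ref{trace}),
$$
\Omega=\eta_1\wedge\theta_1+\eta_2\wedge\theta_2-\tfrac k2\,\sigma,
\qquad\eta_1,\eta_2\in H^0(\Omega^1_{\tilde S}).
$$
By Proposition \ref{key} the rational function $\eta_1\wedge\eta_2/\sigma$ vanishes on no curve of the normal projective surface $S$, so it is constant. Thus $-\frac k2\sigma=c\,\eta_1\wedge\eta_2$ with $c\in\cc^*$, and
$$
\Omega=c\,(\eta_1-\theta_2/c)\wedge(\eta_2+\theta_1/c).
$$
The two factors vanish on the fibres of $f'$. They therefore descend to a smooth projective model $Y$ of the algebraic closure of $f'^*\cc(X')$ in $\cc(\tilde S\times\Gamma)$.

Let $B$ be the Albanese variety of $Y$. The map $\tilde S\times\Gamma\ra B$ has the form $(s,q)\mapsto u(s)+v(q)$. The image of $u$ is a surface, because $\eta_1\wedge\eta_2\ne0$. So the image of $Y$ equals $u(\tilde S)+v(q)$ for every $q$. It is thus invariant under the abelian subvariety generated by differences of points of $v(\Gamma)$. This subvariety has dimension two, since $\theta_1,\theta_2$ are pulled back by $v$. Hence $B$ is a surface, generated by these differences.

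A component of the branch curve of $\cc(Y)$ over $B$ lies in the translate by $v(q)$ of the branch curve of $u$, for every general $q$. It would therefore be invariant under all translations. So there is no branch curve, $Y$ is birational to an abelian surface, and $Y\ra B$ is birational. We conclude that
$$
f'(s,q)=F\big(u(s)+v(q)\big)
$$
for a rational map $F:B\dashrightarrow X'$. Put $\omega_B=F^*\omega$.

In particular, the set of marked points depends only on $u(s)$. Let $W\subset B\times\Gamma$ be the closure of the union of the images of the maps $(u,p_i)$. Then ${\rm pr}_1:W\ra B$ has degree $m$. Consider also the map $w={\rm pr}_1+v\circ{\rm pr}_2:W\ra B$. We have
$$
u^*\omega_B=-\tfrac k2\,\sigma,\qquad(u+v\circ p_i)^*\omega_B=p_i^*\Omega=\pm\sigma .
$$
So $w^*\omega_B=\pm\frac2k\,{\rm pr}_1^*\omega_B$ on each component of $W$. Integrating $\omega_B\wedge\bar\omega_B$ gives
$$
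\deg w=\frac{4m}{k^2}.
$$
By (\ref{trace}), $(m-1)^2$ divides $4m$. This is impossible for $m\ge4$. Hence $m=3$ on K3 and Enriques surfaces.

\step{Step 5: triple points.}
Enriques and bielliptic surfaces are fibred. It remains to show that a K3 surface $X$ with $m=3$ and $C^2=8$ is fibred. Suppose it is not. Then $X$ has no non--zero divisor class of square zero. So its Picard number is at most $4$, as an indefinite lattice of rank at least five represents zero.

By Saint-Donat \cite[Theorems 5.2, 6.1, 7.2]{SD}, in the absence of elliptic pencils there are two possibilities. In the first, $X$ is a double plane and $|C|$ is the pull--back of the system of conics. This is excluded by the triple point at a general $x$. In the second, $|C|$ maps $X$ birationally onto a complete intersection $\bar X\subset\pp^5$ of three quadrics, and is an isomorphism away from the curves of degree zero.

At a smooth point of $\bar X$, the quadrics restrict on the embedded tangent plane to three binary quadratic forms. Their common zeros are the lines of $\bar X$ through the point. A linear relation among them corresponds to a hyperplane section of multiplicity at least three. Such a relation exists at the general point, and hence everywhere. Let $X^\circ\subset X$ be the complement of the curves $R$ with $C\cdot R\le1$. At each point of $X^\circ$ the three forms span a pencil without base points. The Jacobian $j$ of this pencil is a non--degenerate quadratic form, defined up to a scalar. Trivializing $K_X$, we obtain a nowhere vanishing tensor
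$$
j^2/{\rm disc}(j)\in H^0(X^\circ,S^4\Omega^1_X).
$$

The removed curves are $(-2)$--curves, by the Hodge index theorem. Two of them have $R\cdot R'\le1$: otherwise $(R+R')^2\ge2$, which would give $C\cdot(R+R')\ge4$. Their graph contains no extended Dynkin diagram, since there is no class of square zero. So they form an ADE configuration, with at most three curves. Contracting them gives a K3 orbifold whose orbifold Euler number is at least $24-6>0$.

This orbifold carries a Ricci--flat K\"ahler metric \cite{KT}. Our tensor extends to the orbifold charts by Hartogs' theorem, and it is parallel by Bochner's principle. The null lines of $j$ are then locally parallel. So the metric is locally a product of two Ricci--flat curves, and is flat. By Gauss--Bonnet the orbifold Euler number vanishes, a contradiction. This completes the proof of Theorem \ref{curves}.

\medskip
\medskip

The pair $(C^2,m)=(14,4)$, which Theorem \ref{curves} excludes when $\kappa(X)\ge0$, does occur on an irrational ruled surface.

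\begin{example}\label{ruled}\rm
Let $E$ be an elliptic curve and $\tau\in E$ a non--zero point. Let $J$ be the generalized Jacobian of the nodal curve obtained by identifying $0$ with $\tau$. It is an extension of $E$ by $\cc^*$, and we write $x\mapsto\bar x$ for the projection. Compactify $J$ to a $\pp^1$--bundle $X_0\ra E$ by adding two sections $D_0,D_\infty$ of square zero. The Abel map extends to a section $\alpha:E\ra X_0$. It meets $D_0$ only over $0$ and $D_\infty$ only over $\tau$, both times transversally. For general $x\in J$ put
$$
f_x:E\ra X_0,\qquad f_x(q)=x+\alpha(q)-\alpha(-\bar x-q),
$$
and let $C_x$ be the image.

The point $f_x(q)$ lies over $2\bar x+2q$. The map $f_x$ meets $D_0$ transversally over $2\bar x$ and $-2\tau$, and it meets $D_\infty$ transversally over $2\bar x+2\tau$ and $0$. In particular it is birational onto $C_x$. Thus $C_x$ has degree $4$ over $E$ and $C_x\cdot D_0=2$, so $C_x^2=16$. The four solutions of $2q=-\bar x$ all map to $x$, so $\mult_xC_x=4$.

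Two of the four boundary points do not depend on $x$. On their blow--up $X$, the strict transform $C$ of $C_x$ has $C^2=14$. Let $H$ be ample on $X$ and put $A=C+tH$ with $t>0$ small and rational. Then $\epsilon(A)\le A\cdot C/4$, which tends to $\frac72$ as $t\ra0$. The general fibre $F$ of any fibration of $X$ has $A\cdot F\ge C\cdot F\ge4$, so it is not Seshadri exceptional. Since $(\frac72)^2/14=\frac78$, the factor $\frac78$ of \cite{KSS} is optimal for irrational surfaces.
\end{example}

The gap below $\frac98$ in Theorem \ref{main} may well be wider than we have shown, and we do not claim that $\frac{12}{11}$ is attained. The largest value below $\frac98$ that we know is $\frac{25}{24}$. By \cite{B} it occurs on abelian surfaces of type $(1,3)$ with Picard number one. This suggests the following question.

\begin{question}
Suppose that $X$ is not fibred and that $m(X)>1$. Must $X$ be birational to an abelian surface?
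\end{question}

\end{document}
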